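\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\tr}{\mathrel{\triangleright}}

\begin{document}
\title{Algebraic lattices with no descending chain\\ of a given uncountable length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chakir and Pouzet characterized the algebraic lattices with no chain of type $\omega^*$ by three forbidden join-subsemilattices of compact elements. We treat chains of type $\kappa^*$ for uncountable $\kappa$. Their theorem extends to every regular $\kappa$ if joins of fewer than $\kappa$ compact elements are allowed. Within the compact elements themselves, the least number of obstructions is $3$ if $\kappa$ is Ramsey, $8$ if $\kappa$ is the limit of an increasing $\omega$-sequence of measurable cardinals, and $2^\kappa$ if $\kappa$ is regular and not J\'onsson. The existence of a finite list for some uncountable $\kappa$ is equiconsistent with a Ramsey cardinal. In $\mathbf L$ and in $\mathbf L[U]$ we determine the number for every $\kappa$.
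\end{abstract}

\section{Introduction and synopsis of results}

An algebraic lattice $L$ is isomorphic to the lattice $J(K(L))$ of ideals of the join-semilattice $K(L)$ of its compact elements, and every join-semilattice with a $0$ is of the form $K(L)$ \cite{grat}. One may therefore try to read a chain condition on $L$ in $K(L)$. For an infinite cardinal $\kappa$, let $\kappa^*$ be the dual of the chain $\kappa$. Let $[\kappa]^{<\omega}$ be the set of finite subsets of $\kappa$ and $\Omega(\kappa^*)$ the set of intervals $[i,j]$, $i\le j<\kappa$, both ordered by inclusion. We say that a join-semilattice \emph{contains} $B$ if it has a join-subsemilattice isomorphic to $B$. Our starting point is the following result.

\begin{theorem}[Chakir and Pouzet \cite{cp}]\label{cp}
An algebraic lattice $L$ has no chain of type $\omega^*$ if and only if $K(L)$ contains none of $\omega^*$, $\Omega(\omega^*)$, $[\omega]^{<\omega}$.
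\end{theorem}

In this paper we replace $\omega$ by an arbitrary infinite cardinal. Let $K_\kappa(L)$ be the join-semilattice of joins of fewer than $\kappa$ compact elements of $L$. Theorem \ref{cp} is the case $\kappa=\omega$ of our first result.

\begin{theorem}\label{regular}
Let $\kappa$ be an infinite regular cardinal. An algebraic lattice $L$ has no chain of type $\kappa^*$ if and only if $K(L)$ does not contain $[\kappa]^{<\omega}$ and $K_\kappa(L)$ contains neither $\kappa^*$ nor $\Omega(\kappa^*)$.
\end{theorem}

Our main concern is to find all the obstructions inside $K(L)$. For an order type $\alpha$, let $I(\alpha)$ be the type of its chain of initial segments. A \emph{list for $\alpha$} is a set $\mathbb B$ of join-semilattices such that an algebraic lattice $L$ has a chain of type $I(\alpha)$ exactly when $K(L)$ contains a member of $\mathbb B$. Let $b(\alpha)$ be the least size of a list. If $\alpha=\kappa^*$, the condition on $L$ just says that it has a chain of type $\kappa^*$.

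Chakir and Pouzet proved that $b(\alpha)\le 2^{|\alpha|}$ \cite[Theorem 3]{cp2}, and the results of \cite{cp} give $b(\omega^*)=3$. The other work on explicit lists known to us, for posets \cite{pz}, modular lattices \cite{cp3} and convex geometries \cite{ap}, concerns countable $\alpha$. In the uncountable case the answer depends on large cardinals. We have two positive results.

\begin{theorem}\label{ramsey}
Let $\kappa$ be a Ramsey cardinal. An algebraic lattice $L$ has no chain of type $\kappa^*$ if and only if $K(L)$ contains none of $\kappa^*$, $\Omega(\kappa^*)$, $[\kappa]^{<\omega}$. Moreover $b(\kappa^*)=3$.
\end{theorem}

\begin{theorem}\label{eight}
If $\kappa$ is the supremum of a strictly increasing $\omega$-sequence of measurable cardinals, then $b(\kappa^*)=8$.
\end{theorem}

The eight obstructions are described in Section \ref{sec:blocks}. Without large cardinals the picture is the opposite one: the bound $2^{|\alpha|}$ is attained. Let $M(\kappa)$ be the set of regular uncountable $\mu<\kappa$ which have a non-reflecting stationary set of ordinals of cofinality $\omega$. Note that $\omega_1\in M(\kappa)$ if $\kappa>\omega_1$.

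\begin{theorem}\label{anytype}
Let $\alpha$ be an order type whose cardinality $\kappa$ is uncountable and not J\'onsson.
\begin{enumerate}[(a)]
\item If $\kappa$ is regular and $\kappa^{\aleph_0}=\kappa$, then $b(\alpha)=2^\kappa$.
\item If $\kappa$ is a singular strong limit, then $b(\alpha)\ge 2^{\sup M(\kappa)}\ge 2^{\aleph_1}$.
\end{enumerate}
\end{theorem}

For descending chains of regular length, no cardinal arithmetic is needed.

\begin{theorem}\label{max}
If $\kappa$ is regular, uncountable and not J\'onsson, then $b(\kappa^*)=2^\kappa$.
\end{theorem}

This applies to every successor of a regular cardinal \cite{tryba}. For instance, $b(\omega_1^*)=2^{\aleph_1}$ is a theorem of ZFC. Our last theorem covers all uncountable cardinals.

\begin{theorem}\label{necessary}
Let $\kappa$ be uncountable. If $b(\kappa^*)$ is finite, then $\kappa$ is a strong limit J\'onsson cardinal. If $\kappa^*$, $\Omega(\kappa^*)$, $[\kappa]^{<\omega}$ form a list for $\kappa^*$, then $\kappa$ is also weakly compact.
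\end{theorem}

Mitchell \cite{mitchell} proved that a J\'onsson cardinal is Ramsey in an inner model. Hence:

\begin{corollary}
The existence of an uncountable $\kappa$ with $b(\kappa^*)$ finite is equiconsistent with the existence of a Ramsey cardinal.
\end{corollary}

The principle $\square_\lambda$ puts $\lambda^+$ in $M(\kappa)$ for all $\kappa>\lambda^+$. So Theorems \ref{cp}, \ref{ramsey} and \ref{anytype} give a complete answer under hypotheses which hold in the constructible universe $\mathbf L$ and in the model $\mathbf L[U]$ for a measurable cardinal (see \cite{kanamori,kunen,sz}).

\begin{corollary}
Assume GCH, $\square_\lambda$ for all infinite $\lambda$, and that every J\'onsson cardinal is Ramsey. Then $b(\kappa^*)=3$ if $\kappa$ is $\omega$ or Ramsey, and $b(\kappa^*)=2^\kappa$ for every other infinite $\kappa$. In the latter case $b(\alpha)=2^\kappa$ for every order type $\alpha$ of size $\kappa$.
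\end{corollary}

In ZFC alone our necessary and sufficient conditions do not meet, and we do not solve the following.

\begin{problem}
Describe in ZFC, by a partition property, the cardinals $\kappa$ for which $b(\kappa^*)$ is finite.
\end{problem}

Several ideas below are borrowed. The proof of Theorem \ref{regular} follows the distinction between separating and non-separating chains made in \cite{cp}. The use of indiscernibles to find independent sets comes from the free subset problem \cite{eh,devlin}. Distinguishing structures by stationary sets of ladders is a method of Baumgartner \cite{baum} and Shelah \cite{shelah}. Comparing a well-order with an order of small density goes back to Sierpi\'nski.

\section{Definitions and basic results}

For set theory we follow \cite{kanamori}. An ordinal is the set of smaller ordinals. A relation such as $X<Y$ between sets is meant to hold between all their elements. A stationary set $E\subseteq\mu$ is \emph{non-reflecting} if $E\cap\rho$ is non-stationary in $\rho$ for each $\rho<\mu$ of uncountable cofinality. We use the $\Delta$-system lemma freely. By Solovay's splitting theorem, a stationary subset of a regular uncountable $\mu$ has $2^\mu$ stationary subsets whose pairwise symmetric differences are stationary.

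A cardinal $\kappa$ is \emph{Ramsey} if for each $f:[\kappa]^{<\omega}\to\omega$ there is $X\subseteq\kappa$ of size $\kappa$ such that $f(s)$ depends only on $|s|$ for $s\subseteq X$. It is \emph{J\'onsson} if each $f:[\kappa]^{<\omega}\to\kappa$ omits a value on the finite subsets of some such $X$. Thus, if $\kappa$ is not J\'onsson and $1\le|W|\le\kappa$, some $f:[\kappa]^{<\omega}\to W$ takes all values on the non-empty finite subsets of every $X$ of size $\kappa$. We call $f$ a \emph{J\'onsson map} onto $W$.

The \emph{relations} of a family $(x_i)$ in a join-semilattice are the true inequalities $x_i\le\bigvee_{j\in G}x_j$, with $G$ finite, non-empty and $i\notin G$. Two families with the same relations generate isomorphic join-semilattices. A family with no relations is \emph{independent}; if it has infinite size $\kappa$, it yields a copy of $[\kappa]^{<\omega}$. A sequence $(x_\xi)_{\xi<\kappa}$ is \emph{receding} if no term is below a finite join of later terms.

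\begin{fact}
$J(P)$ has a chain of type $\kappa^*$ if and only if $P$ has a receding sequence of length $\kappa$.
\end{fact}

\begin{proof}
Given strictly decreasing ideals $I_\xi$, pick $x_\xi\in I_\xi\setminus I_{\xi+1}$. Conversely, take the ideals generated by the tails of the sequence.
\end{proof}

Each of $\kappa^*$, $\Omega(\kappa^*)$, $[\kappa]^{<\omega}$ has an obvious receding sequence of length $\kappa$. Note also that $|Q|\ge|\alpha|$ whenever $J(Q)$ has a chain of type $I(\alpha)$, since each element of $\alpha$ gives a jump in this chain.

\begin{lemma}\label{count}
\begin{enumerate}[(a)]
\item Let $(P_i)_{i\in N}$ be an infinite family of join-semilattices with a $0$ such that each $J(P_i)$ has a chain of type $I(\alpha)$. Suppose that each $Q$ for which $J(Q)$ has such a chain is contained in only finitely many $P_i$. Then $b(\alpha)\ge|N|$.
\item If no member of a list $\mathbb B$ for $\alpha$ is contained in another one, even after a $0$ is added to the latter, then $b(\alpha)=|\mathbb B|$.
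\end{enumerate}
\end{lemma}

\begin{proof}
A list remains a list if we add a $0$ to the members having none. Then $B\cong K(J(B))$ for each member $B$, so $J(B)$ has a chain of type $I(\alpha)$. Since each $P_i$ contains a member, (a) follows. In (b), each $B\in\mathbb B$ contains a member $B'$ of any other given list. In turn $B'$ contains a member of $\mathbb B$, which must be $B$. So $B\mapsto B'$ is one-to-one.
\end{proof}

\section{Convex sequences and proofs of Theorems \ref{regular} and \ref{ramsey}}

A sequence $(y_i)_{i<\kappa}$ is \emph{convex} if $y_j\le y_i\vee y_k$ whenever $i<j<k$.

\begin{lemma}\label{convex}
Let $\kappa$ be regular. A join-semilattice with a convex receding sequence of length $\kappa$ contains $\kappa^*$ or $\Omega(\kappa^*)$.
\end{lemma}

\begin{proof}
For each $i$, the sequence $(y_i\vee y_j)_{j\ge i}$ is non-decreasing. Suppose that for each $i$ it has an eventual value $w_i$. For $i<i'$, convexity gives $w_{i'}\le w_i$, while $y_i\not\le w_{i'}$. So the $w_i$ form a chain of type $\kappa^*$.

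Otherwise, by regularity, we may pass to a subsequence for which $(y_0\vee y_j)_{j<\kappa}$ is strictly increasing. As $\bigvee_{i\in G}y_i\le y_0\vee y_{\max G}$, no term is below a finite join of earlier terms. Hence $y_j\le\bigvee_{i\in G}y_i$ if and only if $\min G\le j\le\max G$. These are the relations of the generators $[j,j]$ of $\Omega(\kappa^*)$.
\end{proof}

\subsection{Proof of Theorem \ref{regular}}

Let $(x_\xi)_{\xi<\kappa}$ be receding in $K(L)$, and suppose that $K(L)$ has no independent set of size $\kappa$. Set $z_{\beta,\gamma}:=\bigvee_{\beta\le\xi<\gamma}x_\xi$. We claim that for each $\beta<\kappa$ there is $\beta'\in(\beta,\kappa)$ such that
\[
x_\xi\le z_{\beta,\beta'}\vee z_{\gamma,\kappa}\qquad\text{whenever }\beta'\le\xi<\gamma<\kappa.
\]
If not, choose counterexamples $\beta<\beta'_i\le\xi_i<\gamma_i$, for $i<\kappa$, with $\gamma_i\le\beta'_j$ when $i<j$. The $x_{\xi_i}$ are then independent, a contradiction.

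By compactness, $z_{\gamma,\kappa}$ can be replaced by $z_{\gamma,\gamma'}$ for some $\gamma'<\kappa$ depending on $\beta,\xi,\gamma$. Choose an increasing sequence $(\epsilon_i)_{i<\kappa}$ such that $\epsilon_{i+1}$ exceeds all $\beta'$ and $\gamma'$ attached to ordinals $\beta,\xi,\gamma\le\epsilon_i$. The elements $y_i:=z_{\epsilon_i,\epsilon_{i+1}}$ form a convex sequence in $K_\kappa(L)$. It is receding because the $x_{\epsilon_i}$ are compact. Lemma \ref{convex} applies.

For the converse, only the case where $K_\kappa(L)$ contains $\Omega(\kappa^*)$ needs an argument. Let $y_i$ be the image of $[i,i]$ and $t_i:=\bigvee_{j\ge i}y_j$. If $y_i\le t_{i+1}$, each compact element below $y_i$ is below some $y_{i+1}\vee y_j$ with $j>i$. By regularity so is $y_i$, which is false. Thus the $t_i$ are strictly decreasing. \qed

\subsection{Proof of Theorem \ref{ramsey}}

Let $(x_\xi)_{\xi<\kappa}$ be receding in $K(L)$. Colour $\{\xi_0<\dots<\xi_{n-1}\}$ by
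\begin{equation}\label{colour}
\Big\{i<n: x_{\xi_i}\le\bigvee_{j\ne i}x_{\xi_j}\Big\}.
\end{equation}
Passing to a subsequence, we may suppose that the colour depends only on $n$. If it is always empty, the sequence is independent. If it is non-empty for some $n$, split the sequence into consecutive groups of $n$ terms. The joins of these groups form a convex receding sequence, and Lemma \ref{convex} applies. The converse is clear.

Among the three obstructions, only $\kappa^*$ has an element with $\kappa$ predecessors, only $\Omega(\kappa^*)$ has a chain of type $\kappa$, and only $[\kappa]^{<\omega}$ has three independent elements. Lemma \ref{count}(b) gives $b(\kappa^*)=3$. \qed

\section{Blocks of indiscernibles and proof of Theorem \ref{eight}}\label{sec:blocks}

Let $\kappa_0<\kappa_1<\cdots$ be measurable with supremum $\kappa$. Let $\mathbf S=(S_k)_{k<\omega}$ be one of the two sequences $(\kappa_k^*)_k$ and $([\kappa_k]^{<\omega}\setminus\{\emptyset\})_k$. We attach four join-semilattices to $\mathbf S$.

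The first one, $\bigoplus\mathbf S$, consists of the non-empty finite partial maps $k\mapsto a_k\in S_k$. The join of two maps is defined on the union of their domains, coordinatewise. For the three others, let $R$ be the set of non-empty finite subsets, or of non-empty finite intervals, or of non-empty final segments of $\omega$, ordered by inclusion. Up to a least element, these are the obstructions of Theorem \ref{cp}. Let $R[\mathbf S]$ be the set of pairs $(F,a)$ with $F\in R$ and $a\in S_{\min F}$, where
\[
(F,a)\le(F',a')\iff F\subseteq F'\text{ and }(\min F'<\min F\text{ or }a\le a').
\]

Each of these eight join-semilattices has natural generators $y_{k,\xi}$ ($k<\omega$, $\xi<\kappa_k$), coming from the generators of $S_k$. Given $y_{k,\xi}$ and a finite set $G$ of other generators, consider the conditions that $G$ has a member $y_{j,\zeta}$ with
\[
(G_1)\ \ j<k;\qquad (G_2)\ \ j=k;\qquad (G_3)\ \ j=k\text{ and }\zeta<\xi;\qquad (G_4)\ \ j>k.
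\]
The relation $y_{k,\xi}\le\bigvee G$ holds exactly in the following cases:
\begin{itemize}
\item the $S_k$ are chains, and $(G_3)$ holds;
\item $R$ consists of the finite sets, and $(G_1)$ and $(G_2)$ hold;
\item $R$ consists of the intervals, $(G_1)$ holds, and $(G_2)$ or $(G_4)$ holds;
\item $R$ consists of the final segments, and $(G_1)$ holds.
\end{itemize}
In particular the generators, ordered lexicographically, form a receding sequence of length $\kappa$.

\begin{lemma}\label{unavoidable}
A join-semilattice with a receding sequence $(x_\xi)_{\xi<\kappa}$ contains one of these eight join-semilattices.
\end{lemma}

\begin{proof}
There are \emph{blocks} $B_n\subseteq[\kappa_n,\kappa_{n+1})$ of size $\kappa_{n+1}$ such that the colour (\ref{colour}) of a finite $s\subseteq\bigcup B_n$ depends only on the numbers $|s\cap B_n|$. This is Prikry's argument (see \cite[\S8]{kanamori}): for each finite pattern of numbers, apply Rowbottom's theorem on normal measures from the last block down to the first, and then intersect the countably many measure one sets obtained in each block. We identify $\xi$ with $x_\xi$. A relation thus remains true if its terms are moved within their blocks without changing their order. Let $T_m$ be the set of finite joins of terms from blocks of index at least $m$.

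Let $x\in B_n$. A finite $C\subseteq B_n\setminus\{x\}$ is always \emph{of kind} $2$. It is also of kind $1$ if its terms come after $x$, and of kind $0$ if it is empty. For $n\notin N\subseteq\omega$, write $N\vdash_e n$ if some $x\in B_n$ is below the join of a set of kind $e$ and of finitely many terms from blocks indexed by $N$. Consider five properties of an infinite $N\subseteq\omega$. Each says that for some $n\in N$,
\[
(D)\ \ N\setminus(n+1)\vdash_2 n;\qquad (E_e)\ \ N\setminus\{n\}\vdash_e n\ \ (e=0,1,2);\qquad (E_{-1})\ \ N\cap n\vdash_0 n.
\]
The failure of a property passes to subsets. So, after deleting blocks and renumbering, each property either fails for $\omega$ or holds for all infinite $N$. We still have $|B_n|>\kappa_n$, and $E_{-1}\Rightarrow E_0\Rightarrow E_1\Rightarrow E_2$. If $E_2$ fails, $\bigcup B_n$ is independent and we get $\bigoplus\mathbf S$ for the second choice of $\mathbf S$. Assume that $E_2$ holds.

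\medskip\noindent{\bf Claim.} For each $m$ there are $\rho\in T_m$ and $m'$, larger than the indices of the blocks used in $\rho$, such that the following holds when $m'\le n<l$. If $E_e$ holds, $e\ge0$, there is a relation $x\le\rho\vee t\vee\bigvee C$ with $x\in B_n$, $t\in T_l$ and $C\subseteq B_n$ of kind $e$. If $E_{-1}$ holds, then $x\le\rho$ for $x\in B_n$.

\medskip\noindent{\bf Proof of the Claim.} If $E_e$ holds, then for each $m$ there is $m_1>m$ such that
\begin{equation}\label{greedy}
[m,m_1)\cup[l,\omega)\vdash_e n\qquad\text{whenever }m_1\le n<l.
\end{equation}
Otherwise, taking each $l$ as the next $m_1$, we get counterexamples $n$ which form an infinite set failing $E_e$. In the same way $E_{-1}$ gives $[m,m_1)\vdash_0 n$ for all $n\ge m_1$.

Apply (\ref{greedy}) with $e=2$, and let $n\ge m_1$. Spread the terms of $C$ so that infinitely many elements of $B_n$ have the position of $x$. This shows that some member of $T_m$ is above infinitely many elements of $B_n$. Now apply (\ref{greedy}) and its analogue for $E_{-1}$ with $m_1$ in place of $m$. We get an interval $[m_1,m_2)$ which serves for all the properties $E_e$ that hold. Choose $\rho\in T_m$ above infinitely many elements of each block indexed by this interval. The terms taken from these blocks can be moved below $\rho$, so any large $m'$ will do. This proves the Claim.

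\medskip
We define by induction $n_0<n_1<\cdots$ and $r_k\in T_{n_k+1}$. If $D$ holds, we choose $n_k$ so that $(n_k,\omega)\vdash_2 n_k$; there are arbitrarily large such integers. Given $n_k$, let $\rho_k$ and $m'$ be supplied by the Claim for $m=n_k+1$. Collect the following finitely many relations:
\begin{itemize}
\item if $D$ holds, one witnessing $(n_k,\omega)\vdash_2n_k$;
\item those given by the Claim for $\rho_j$, $n$ and $l=n_k+1$, for all $j<k$ and $n_{j+1}\le n\le n_k$.
\end{itemize}
Let $r_k$ be the join of $\rho_k$ and of the terms of these relations lying beyond $B_{n_k}$. Take $n_{k+1}\ge m'$ beyond the blocks used in $r_k$. Let $w\ge1$ bound the sizes of the sets $C$ involved. Split an initial segment of $B_{n_k}$ into consecutive groups of $w$ terms, indexed by $\xi\le\kappa_k$, with joins $g_{k,\xi}$. Set
\[
y_{k,\xi}:=g_{k,\xi}\vee g_{k,\kappa_k}\vee r_k\qquad(\xi<\kappa_k).
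\]
Then $y_{k,\xi}\le\bigvee G$ if and only if one of the following conjunctions holds:
\[
D,(G_3);\qquad E_2,(G_1),(G_3);\qquad E_1,(G_1),(G_2);\qquad E_0,(G_1),(G_4);\qquad E_{-1},(G_1).
\]
Indeed, in the first three cases $\bigvee G$ is above $g_{k,\kappa_k}\vee r_k$. The collected relations, with $C$ moved into the last group and, under $(G_3)$, into an earlier group, put $g_{k,\xi}$ below it as well. In the last two cases, all the terms of $y_{k,\xi}$ are below $r_j\vee r_l$, respectively $r_j$, for any $j<k<l$.

Conversely, suppose that $y_{k,\xi}\le\bigvee G$ and look at one term of $g_{k,\xi}$. If $(G_1)$ fails, then $(G_3)$ holds since our sequence is receding, and $D$ is witnessed. Suppose that $(G_1)$ holds and $(G_3)$ fails. If $(G_2)$ holds, $E_1$ is witnessed. If not, $E_0$ is witnessed, and so is $E_{-1}$ when $(G_4)$ fails too.

Consequently, if $E_1$ holds, the $y_{k,\xi}$ have the relations of some $R[\mathbf S]$. If $E_1$ fails, the elements $y_{0,0}\vee y_{k+1,\xi}$, $\xi<\kappa_k$, have those of $\bigoplus(\kappa_k^*)_k$.
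\end{proof}

\subsection{Proof of Theorem \ref{eight}}

By Lemma \ref{unavoidable} the eight join-semilattices form a list. None has a least element, so by Lemma \ref{count}(b) it suffices to show that an embedding $h$ between two of them forces them to be the same.

Call the domain of a map in $\bigoplus\mathbf S$, or the first coordinate of a pair in $R[\mathbf S]$, its \emph{shape}. There are countably many shapes, and the elements of one shape form a finite product of $S_k$'s. So for the first choice of $\mathbf S$ there are uncountable chains and no uncountable independent sets, and for the second choice the reverse holds. Hence the source and the target of $h$ have the same $\mathbf S$.

Suppose that $h$ maps $R[\mathbf S]$ into $\bigoplus\mathbf S$. For $k>0$ the element $y_{0,0}\vee y_{k,\xi}$ does not depend on $\xi$. So the $\kappa_k$ distinct maps $h(y_{k,\xi})$ agree outside the domain of $h(y_{0,0})$. This is impossible for large $k$.

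Suppose that the target is $R'[\mathbf S]$. For each $k$, keep $\kappa_k$ generators $y_{k,\xi}$ whose images have the same shape $F_k$. Counting gives $\min F_k\ge k$. Restrict to an infinite set of $k$'s on which $\min F_k$ is strictly increasing. For $j<k$ the join $y_{j,\zeta}\vee y_{k,\xi}$ of two remaining generators does not depend on $\xi$, so the source is some $R[\mathbf S]$. Picking one remaining generator for each $k$, we generate a copy of $R$. Their images have the same relations as the $F_k$ have in $R'$. Thus $R'$ contains $R$. It follows that $R=R'$, the only non-trivial case being \cite[Proposition 1.2]{cp}, which says that $[\omega]^{<\omega}$ does not contain $\Omega(\omega^*)$. \qed

\section{Ladders and proof of Theorem \ref{anytype}}

Let $\kappa$ be uncountable. For each $\delta<\kappa$ of cofinality $\omega$, fix a strictly increasing cofinal map $\eta_\delta:\omega\to\delta$ with $\eta_\delta(0)=0$, and set $I_{\delta,n}:=[\eta_\delta(n),\eta_\delta(n+1))$. A \emph{$\delta$-ladder} consists of $\delta$ and a sequence of finite sets $v_n\subseteq\eta_\delta(n+1)$, $n<\omega$. An \emph{assignment} $\Lambda$ attaches to some non-empty finite sets $s\subseteq\kappa$ a $\delta_s$-ladder $(v^s_n)_n$ with $\delta_s\le\min s$. A set $X\subseteq\kappa$ is \emph{closed} if it obeys all the rules
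\[
s\subseteq X\ \text{ and }\ X\cap I_{\delta_s,n}\ne\emptyset\quad\Longrightarrow\quad v^s_n\subseteq X.
\]
Let $c(X)$ be the least closed set including $X$. Every ordinal is a closed set. The next lemma holds whatever the assignment is, which is why we will need no control on the J\'onsson maps.

\begin{lemma}\label{finite}
Let $p\subseteq\kappa$ be finite.
\begin{enumerate}[(a)]
\item For each $\epsilon<\kappa$, the set $c(p\cup\epsilon)\setminus\epsilon$ is finite. In particular $c(p)$ is finite.
\item Let $\gamma<\kappa$ be a limit ordinal. If no $s\subseteq c(p\cup\gamma)$ has $\delta_s=\gamma$, then $c(p\cup\beta)\cap[\beta,\gamma)=\emptyset$ for all large $\beta<\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma$ be a limit ordinal and $X$ a closed set with $q:=X\setminus\gamma$ finite. Call $\beta<\gamma$ \emph{safe} if no rule whose premises hold in $\beta\cup q$ has a conclusion meeting $[\beta,\gamma)$. In this case $X\setminus[\beta,\gamma)$ is closed.

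If $s$ meets $\beta$, then $v^s_n\subseteq\beta$. So only the finitely many $s\subseteq q$ matter. If $\delta_s<\gamma$, the rules of $s$ are harmless for $\beta\ge\delta_s$. If $\delta_s>\gamma$, only finitely many $I_{\delta_s,n}$ meet $\gamma\cup q$, so the rules are again harmless for all large $\beta$. If $\delta_s=\gamma$, they are harmless when $\beta$ is a value of $\eta_\gamma$. Thus the safe ordinals are cofinal in $\gamma$, and all large $\beta$ are safe if no $s\subseteq q$ has $\delta_s=\gamma$.

For (a), let $X:=c(p\cup\epsilon)$, a bounded set, and let $\gamma\ge\epsilon$ be least with $X\setminus\gamma$ finite. If $\gamma>\epsilon$, then $\gamma$ is a limit. For a safe $\beta\ge\epsilon$ above $p\cap\gamma$, the closed set $X\setminus[\beta,\gamma)$ includes $p\cup\epsilon$, hence equals $X$. This contradicts the choice of $\gamma$. For (b), take $X:=c(p\cup\gamma)$. For all large $\beta$, the set $X\setminus[\beta,\gamma)$ is closed and includes $p\cup\beta$.
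\end{proof}

Let $A=\{a_\xi:\xi<\kappa\}$ be a chain of type $\alpha$. Let $P_\Lambda$ consist of a least element and of the pairs $(c(F),\max_{\xi\in F}a_\xi)$, for $F\subseteq\kappa$ finite and non-empty, ordered componentwise. This is a join-semilattice. The second projection shows that $J(P_\Lambda)$ has a chain of type $I(\alpha)$. We call the finite set $c(F)$ the \emph{support} of the pair. Each support belongs to finitely many elements.

Suppose that $Q$, of size at least $\kappa$, embeds in both $P_\Lambda$ and $P_{\Lambda'}$. Write $(\sigma(y),a(y))$ for the image of $y\in Q$ in $P_\Lambda$. Primes refer to the second embedding. Let $\mu\le\kappa$ be regular and uncountable. A sequence $(y_\xi)_{\xi<\mu}$ in $Q$ is \emph{prepared} if:
\begin{enumerate}[(i)]
\item the $\sigma(y_\xi)$ form a $\Delta$-system with root $r$, the ordinals $m_\xi:=\max(\sigma(y_\xi)\setminus r)$ are strictly increasing, and the same holds for $\sigma'$, with $r'$ and $m'_\xi$;
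\item $a(y_{\xi+1})\le\max(a(y_\xi),a(y_\zeta))$ whenever $\xi$ is even and $\xi+1<\zeta$.
\end{enumerate}
Prepared sequences exist. The $\Delta$-system lemma gives (i). For (ii), either the $a(y_\xi)$ are eventually non-decreasing, or we can select $\mu$ successive pairs on which they decrease.

Set $\gamma_\zeta:=\sup_{\xi<\zeta}(m_\xi+1)$ and define $\gamma'_\zeta$ likewise. Both are strictly increasing and continuous in $\zeta$. Let $Z$ be the set of $\zeta<\mu$ of cofinality $\omega$ which are limits of limit ordinals.

\begin{lemma}\label{transfer}
For each $\zeta\in Z$ there is a $\gamma_\zeta$-ladder $\ell_\zeta$ with the following property. If $y_\zeta\le p\in Q$ and $\Lambda(s)=\ell_\zeta$ for some $s\subseteq\sigma(p)$, then $\Lambda'$ attaches a $\gamma'_\zeta$-ladder to some subset of $c'(\sigma'(p)\cup\gamma'_\zeta)$.
\end{lemma}

\begin{proof}
For a limit $\rho<\zeta$, the $m_\xi$ with $\xi<\rho$ eventually lie in a single interval $I_{\gamma_\zeta,n}$. So there are an infinite $N\subseteq\omega$ and even ordinals $\xi_n$ ($n\in N$), cofinal in $\zeta$, with $m_{\xi_n},m_{\xi_n+1}\in I_{\gamma_\zeta,n}$. Define $\ell_\zeta$ by $v_n:=\sigma(y_{\xi_n+1})\setminus r$ for $n\in N$ and $v_n:=\emptyset$ otherwise.

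Let $p$ be as stated. The rules of $s$ and condition (ii) give $y_{\xi_n+1}\le p\vee y_{\xi_n}$ for $n\in N$. Read this in $P_{\Lambda'}$, with $\beta_n:=m'_{\xi_n}+1$. Since $\sigma'(y_{\xi_n})\subseteq r'\cup\beta_n\subseteq\sigma'(p)\cup\beta_n$, we get
\[
m'_{\xi_n+1}\in c'(\sigma'(p)\cup\beta_n)\cap[\beta_n,\gamma'_\zeta).
\]
The $\beta_n$ are cofinal in $\gamma'_\zeta$, so Lemma \ref{finite}(b) gives the conclusion.
\end{proof}

The supports of the elements of $Q$ cover a set of size $\kappa$, and $Q$ is closed under joins. Hence:
\begin{itemize}
\item[$(*)$] a J\'onsson map takes any prescribed value at some set lying above any prescribed ordinal $<\kappa$ and included in $\sigma(p)$ for some $p\in Q$.
\end{itemize}

\subsection{Proof of Theorem \ref{anytype}}

(a) Let $S\subseteq\kappa$ be a stationary set of ordinals of cofinality $\omega$. As $\kappa^{\aleph_0}=\kappa$, there is a J\'onsson map $f$ onto the set of $\delta$-ladders with $\delta\in S$. Put $\Lambda_S(s):=f(s)$ whenever the ordinal $\delta$ of this ladder is at most $\min s$.

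Suppose that $Q$, of size at least $\kappa$, embeds in $P_{\Lambda_S}$ and $P_{\Lambda_{S'}}$. Take a prepared sequence of length $\kappa$. We have $\gamma_\zeta=\gamma'_\zeta=\zeta$ on a closed unbounded set. If such a $\zeta$ is in $S\cap Z$, then $\zeta\in S'$ by $(*)$ and Lemma \ref{transfer}. So $S\setminus S'$ is non-stationary, and by symmetry so is $S'\setminus S$. Solovay's theorem and Lemma \ref{count}(a) give $b(\alpha)\ge2^\kappa$. The reverse inequality is the bound of \cite{cp2}.

\medskip
(b) Fix a cofinal subset of $\kappa$ of size $\cf\kappa$, and let $\hat z$ be its least member strictly above $z$. For $\mu\in M(\kappa)$, fix a non-reflecting stationary set $E_\mu\subseteq\mu$ of ordinals of cofinality $\omega$. Let $\Sigma=(S_\mu)_{\mu\in M(\kappa)}$ with $S_\mu\subseteq E_\mu$.

A \emph{signal} is a map $\tau$, defined on a bounded subset of $\kappa$, such that each $\tau(z)$ is a $\delta$-ladder with $\delta\le z$, and all these $\delta$ lie in $g[S_\mu]$ for a single $\mu\in M(\kappa)$ and a single strictly increasing continuous $g:\mu\to\kappa$. As $\kappa$ is a strong limit, there are at most $\kappa$ signals. Let $f$ be a J\'onsson map onto the set of signals. For $t\neq\emptyset$, put
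\[
\Lambda_\Sigma(\{z\}\cup t):=\tau(z)\qquad\text{if }f(t)=\tau,\ z\in\operatorname{dom}\tau\text{ and }\hat z\le\min t.
\]

Suppose that $Q$, of size at least $\kappa$, embeds in $P_{\Lambda_\Sigma}$ and $P_{\Lambda_{\Sigma'}}$, and let $\mu\in M(\kappa)$. We show that $S_\mu\setminus S'_\mu$ is non-stationary. As in (a), this yields $b(\alpha)\ge\prod_{\mu\in M(\kappa)}2^\mu=2^{\sup M(\kappa)}$.

Along a prepared sequence of length $(\mu+\cf\kappa)^+$, the ordinals $\hat m_\xi$ and $\hat m'_\xi$ are eventually constant. So there is a prepared sequence of length $\mu$ on which they have constant values $\theta$ and $\theta'$. The map $\tau:m_\zeta\mapsto\ell_\zeta$, for $\zeta\in S_\mu\cap Z$, is a signal, as witnessed by $\zeta\mapsto\gamma_\zeta$. By $(*)$, choose $p\ge y_0$ in $Q$ and $t\subseteq\sigma(p)\setminus\theta$ with $f(t)=\tau$.

For $\zeta\in S_\mu\cap Z$, apply Lemma \ref{transfer} to $p\vee y_\zeta$. We get a set $\{z'\}\cup t'\subseteq c'(\sigma'(p)\cup\theta')$ to which $\Lambda_{\Sigma'}$ attaches a $\gamma'_\zeta$-ladder. Since $z'\ge\gamma'_\zeta>m'_0$, we have $\min t'\ge\theta'$. By Lemma \ref{finite}(a), there are only finitely many such $t'$ as $\zeta$ varies. Hence $S_\mu\cap Z$ is covered by finitely many sets of the form
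\[
X=\{\zeta<\mu:\gamma'_\zeta\in g[S'_\nu]\},
\]
with $\nu\in M(\kappa)$ and $g:\nu\to\kappa$ strictly increasing and continuous.

It remains to see that $X\setminus S'_\mu$ is non-stationary. Let $\gamma^*:=\sup_{\zeta<\mu}\gamma'_\zeta$ and $\rho:=\{\xi<\nu:g(\xi)<\gamma^*\}$. If $g[\rho]$ is bounded in $\gamma^*$, then $X$ is bounded. Otherwise $\cf\rho=\mu$, and both $g[\rho]$ and $\{\gamma'_\zeta:\zeta<\mu\}$ are closed unbounded in $\gamma^*$. If $\rho<\nu$, then $S'_\nu\cap\rho$ is non-stationary, and so is $X$. If $\rho=\nu$, then $\nu=\mu$ and $g(\zeta)=\gamma'_\zeta$ on a closed unbounded set, on which $X$ agrees with $S'_\mu$. \qed

\section{Sierpinskisations and proofs of Theorems \ref{max} and \ref{necessary}}

In this section $\kappa$ carries a second linear order $\prec$. We write $u\tr v$ if $u<v$ and $v\prec u$. This is a strict partial order. We use closure operators $c$ on $\kappa$ such that
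\begin{equation}\label{progress}
\text{for each }v\in c(X)\setminus X\text{ there is }z\in X\text{ with }z\tr v.
\end{equation}
The sets $c(F)$, for $F$ finite, then form a join-semilattice with a $0$, in which $(c(\{\xi\}))_{\xi<\kappa}$ is receding.

\begin{proposition}\label{notstrong}
If $\kappa$ is uncountable and not a strong limit, then $b(\kappa^*)$ is infinite.
\end{proposition}

\begin{proof}
Chernikov and Shelah \cite[Section 2]{cs} proved that for every infinite $\nu$ there are cardinals $\lambda_0,\dots,\lambda_6$, with $\lambda_0\le\nu$ and $\lambda_6\ge2^\nu$, such that for each $i<6$ some chain of size at least $\lambda_{i+1}$ has a dense subset of size at most $\lambda_i$. Apply this with $\nu<\kappa\le2^\nu$. We get an infinite $\lambda<\kappa$, a linear order $\prec$ on $\kappa$, and a family $\mathcal D$ of at most $\lambda$ initial segments of $\prec$ which separates points. Let $\mu:=\lambda^+$.

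Fix $k\ge1$. A \emph{trigger} is a $k$-element subset of $\kappa$ whose least ordinal is also its $\prec$-least element. Set
\[
c_k(X):=X\cup\{v: h\tr v\text{ for some trigger }h\subseteq X\}.
\]
Since $\tr$ is transitive, $c_k$ is a closure operator, and it satisfies (\ref{progress}). Let $P_k$ be the corresponding join-semilattice.

\medskip\noindent{\bf Claim 1.} Each $X\subseteq\kappa$ of order type $\mu$ includes a trigger $h$ and a point $v$ with $h\tr v$.

\medskip\noindent{\bf Proof of Claim 1.} Remove from $X$ all the sets $X\cap D$ and $X\setminus D$, $D\in\mathcal D$, of size less than $\mu$. A set $D$ separating two remaining points cuts $X$ into two parts of size $\mu$. Repeating this, we find subsets $X_0\prec X_1\prec X_2$, all cofinal in $X$. Take a point of $X_1$, then $k-1$ later points of $X_2$, then a later point $v$ of $X_0$.

\medskip\noindent{\bf Claim 2.} Every sequence of $\mu$ distinct elements of $P_k$ has a subsequence $(y_\xi)_{\xi<\mu}$ such that, for some integer $m$:
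\begin{enumerate}[(i)]
\item no term is below a join of fewer than $k$ other terms;
\item in each further subsequence of length $\mu$, some term is below a join of at most $m$ other terms.
\end{enumerate}

\noindent{\bf Proof of Claim 2.} Write $y_\xi=c_k(F_\xi)$. We may assume that the $F_\xi$ form a $\Delta$-system with root $r$, that $F_\xi\setminus r=\{t^1_\xi\prec\dots\prec t^n_\xi\}$, and that each $t^i_\xi$ increases with $\xi$. Using $\mathcal D$, we may assume that $t^i_\xi\prec t^j_\zeta$ for $i<j$ and all $\xi,\zeta$. We may also assume that, for $u\in r$, the truth of $u\tr t^i_\xi$ does not depend on $\xi$. Delete the coordinates $i$ with $t^i_\xi\in c_k(r)$. This does not change the $y_\xi$, and some coordinate remains since they are distinct.

Suppose that $y_\xi\le\bigvee_{\zeta\in G}y_\zeta$ with $\xi\notin G$. Then $h\tr t^n_\xi$ for some trigger $h\subseteq r\cup\{t^n_\zeta:\zeta\in G\}$, and $h\not\subseteq r$. We have $(h\cap r)\tr(h\setminus r)$, so the definition of a trigger forces $h\cap r=\emptyset$. Hence $|G|\ge k$, proving (i).

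Let $N\subseteq\mu$ have size $\mu$. By Claim 1, for each $i$, all but fewer than $\mu$ of the $\xi\in N$ satisfy $h\tr t^i_\xi$ for some trigger $h\subseteq\{t^i_\zeta:\zeta\in N\}$. Some $\xi$ does so for every $i$. This proves (ii) with $m=kn$.

\medskip
Let $Q$, of size at least $\kappa$, embed in $P_k$. Take a sequence in $Q$ and an integer $m$ as in Claim 2. If $Q$ also embeds in $P_{k'}$, a second application of Claim 2 to this sequence gives $k'\le m$. Lemma \ref{count}(a) concludes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{max}}

By Theorem \ref{anytype}(a) we may suppose that $\kappa^{\aleph_0}>\kappa$. As $\kappa$ is regular, $\lambda^{\aleph_0}>\kappa$ for some infinite $\lambda<\kappa$. Attach distinct sequences $\bar u\in\lambda^\omega$ to the ordinals $u<\kappa$. Let $\prec$ be the resulting lexicographic order, and let $d(u,v)$ be the first place where $\bar u$ and $\bar v$ differ. Then
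\begin{equation}\label{lex}
v\prec u\prec t\quad\Longrightarrow\quad d(t,v)=\min(d(t,u),d(u,v)).
\end{equation}

Let $S\subseteq\kappa$ be a stationary set of ordinals of cofinality $\omega$. Take a J\'onsson map $f$ onto the set of triples $(\delta,v,k)$ with $\delta\in S$, $\delta\le v<\kappa$ and $k<\omega$. Say that $s\ne\emptyset$ \emph{codes} $(\delta,v,k)$ if $f(s)$ is this triple and $v<\min s$. In this case we require that a closed set including $s\cup\{u\}$ contain $v$, for each $u$ such that
\begin{equation}\label{premise}
u<\delta,\qquad v\prec u,\qquad\text{and}\qquad\big(d(u,v)\le k\ \text{ or }\ \eta_\delta(d(u,v))\le u\big).
\end{equation}
The resulting closure operator $c$ satisfies (\ref{progress}). Let $P_S$ be its join-semilattice.

\medskip\noindent{\bf Claim 1.} Each finite $F$ is included in a finite $q$ such that $\epsilon\cup q$ is closed for every $\epsilon<\kappa$. In particular the elements of $P_S$ are finite sets.

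\medskip\noindent{\bf Proof of Claim 1.} Let $q$ be the closure of $F$ under the partial map sending $s$ to the point $v$ that it codes. Since $v<\min s$, each $\epsilon\cup q$ is closed and $q$ is bounded. If $q$ is infinite, the least $\gamma$ with $q\setminus\gamma$ finite is a limit ordinal. Take $\beta<\gamma$ above $F\cap\gamma$ and above all points $v<\gamma$ coded by subsets of $q\setminus\gamma$. Then $q\setminus[\beta,\gamma)$ includes $F$ and is closed under the map. This contradicts the choice of $\gamma$.

\medskip
Let $Q$ have a receding sequence $(y_\xi)_{\xi<\kappa}$ and embed in $P_S$ and $P_{S'}$. As in the proof of Theorem \ref{anytype}(a), it suffices to show that $S\setminus S'$ is non-stationary. Let $Y_\xi$ and $Y'_\xi$ be the images of $y_\xi$. Passing to a subsequence, we may suppose that the $Y_\xi$ form a $\Delta$-system with root $r$ and non-empty petals $Y_\xi\setminus r$, and that for some $\delta_0\in S$,
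\[
r<\delta_0<Y_\xi\setminus r<Y_\zeta\setminus r\qquad(\xi<\zeta).
\]
Thus $\xi\le\min(Y_\xi\setminus r)$. Let $t_\xi$ be the $\prec$-largest point of $Y_\xi\setminus r$. We arrange the same for the $Y'_\xi$, with $r'$ and $t'_\xi$.

We have $r\prec t_\xi$. Otherwise $t_\xi\prec u$ for some $u\in r$. For each $v\in Y_\xi\setminus r$, the union of the later petals includes a set coding $(\delta_0,v,d(u,v))$. Then $y_\xi$ is below a finite join of later terms, which is false. Similarly $r'\prec t'_\xi$.

For $w,w'\in\lambda^{<\omega}$, let $N_{w,w'}$ be the set of $\xi$ such that $\bar t_\xi$ extends $w$ and $\bar t'_\xi$ extends $w'$. After dropping an initial segment of the sequence, each non-empty $N_{w,w'}$ is unbounded. There is a closed unbounded set of $\delta$ such that:
\begin{enumerate}[(i)]
\item $Y_\xi\cup Y'_\xi\subseteq\delta$ for all $\xi<\delta$;
\item each non-empty $N_{w,w'}$ is cofinal in $\delta$;
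\item for each $n$ there is $\xi$ with $t_\delta\prec t_\xi$ and $d(t'_\xi,t'_\delta)\ge n$.
\end{enumerate}
Indeed, if (iii) fails, then $t_\delta$ is the $\prec$-largest of the $t_\xi$, $\xi\in N_{\emptyset,w'}$, for some $w'$. This happens for at most $\lambda$ ordinals $\delta$. Fix $\delta\in S$ satisfying (i)--(iii). We prove that $\delta\in S'$.

\medskip\noindent{\bf Claim 2.} There is a finite $G>\delta$ such that, for each $n$, cofinally many $\xi<\delta$ satisfy $d(t'_\xi,t'_\delta)\ge n$ and $y_\delta\le y_\xi\vee\bigvee_{\zeta\in G}y_\zeta$.

\medskip\noindent{\bf Proof of Claim 2.} Choose $G>\delta$ such that $\bigcup_{\zeta\in G}Y_\zeta$ includes a set coding $(\delta,v,0)$ for each $v\in Y_\delta\setminus r$. Given $n$, conditions (ii) and (iii) yield an integer $j$ and cofinally many $\xi<\delta$ with $d(t'_\xi,t'_\delta)\ge n$, $t_\delta\prec t_\xi$ and $d(t_\xi,t_\delta)=j$. If moreover $\xi\ge\eta_\delta(j)$, then by (\ref{lex}) the point $u=t_\xi$ satisfies (\ref{premise}) for every $v\in Y_\delta\setminus r$. This gives the inequality.

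\medskip
Suppose that $\delta\notin S'$, and work in $P_{S'}$. Set $v:=t'_\delta$ and $F:=\bigcup_{\zeta\in G}Y'_\zeta$, and let $q$ be given by Claim 1. Finitely many triples $(\delta',v,k)$ are coded by subsets of $q$, and none has $\delta'=\delta$. Choose $n$ larger than all these $k$ and all $d(u,v)$ with $u\in q\setminus\{v\}$, and such that $\eta_{\delta'}(n)\ge\delta$ for those $\delta'$ which exceed $\delta$. Take $\xi$ as in Claim 2, above those $\delta'$ which are less than $\delta$.

The set $X:=c'(F\cup Y'_\xi)$ is included in $\delta\cup q$. It contains $v$, whereas $F\cup Y'_\xi$ does not. So some $s\subseteq X$ codes a triple $(\delta',v,k)$ for which some $u\in X$ satisfies (\ref{premise}). Since $\min s>v\ge\delta$, we have $s\subseteq q$.

By (\ref{progress}), there is $z\in F\cup Y'_\xi$ with $z\le u$ and $u\preceq z$. Thus $z\tr v$. As $v<F\setminus r'$ and $r'\prec v$, we have $z\in Y'_\xi\setminus r'$. It follows that $\xi\le u$ and $v\prec u\preceq t'_\xi$, whence $d(u,v)\ge n$ by (\ref{lex}). Therefore $u\notin q$, so $u<\delta$. From $\delta'>u\ge\xi$ we get $\delta'>\delta$. But then $d(u,v)>k$ and $\eta_{\delta'}(d(u,v))\ge\delta>u$, contrary to (\ref{premise}). \qed

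\subsection{Proof of Theorem \ref{necessary}}

If $b(\kappa^*)$ is finite, then $\kappa$ is a strong limit by Proposition \ref{notstrong}. It is J\'onsson by Theorem \ref{max} in the regular case and by Theorem \ref{anytype}(b) in the singular case.

Suppose in addition that $\kappa$ is not weakly compact. There are a chain $C$ and a map $\xi\mapsto a_\xi$ from $\kappa$ to $C$, with bounded fibres, such that $C$ has no subchain of type $\kappa$ and each non-increasing $\kappa$-sequence in $C$ is eventually constant. If $\kappa$ is singular, take $C=\cf\kappa$. If $\kappa$ is regular, it is inaccessible, and we take a one-to-one enumeration of a lexicographically ordered $\kappa$-Aronszajn tree.

Let $P$ be the join-subsemilattice of $\kappa^*\times C$ generated by the receding sequence $(\xi,a_\xi)_{\xi<\kappa}$. It has no three independent elements. It has no chain of type $\kappa$, since along such a chain the first coordinate would be eventually constant. Along a strictly decreasing $\kappa$-sequence the second coordinate would be eventually constant. This is impossible, since the fibres are bounded and so fewer than $\kappa$ elements of $P$ share a second coordinate. Hence $P$, with a $0$ added, contains none of $\kappa^*$, $\Omega(\kappa^*)$, $[\kappa]^{<\omega}$, and these do not form a list. \qed

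\end{document}
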